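\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title{A Short Proof of the $L^p$ Bounds for Multilinear Mikhlin Multipliers with Degenerate Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Vandanjon's $L^p$ bounds for multilinear multipliers singular along a possibly degenerate subspace, in their full range of exponents. The theorem of Muscalu, Tao and Thiele is a special case. A greedy subtraction of Gaussians and an integration by parts replace the analysis of trees, sizes and energies, and no multilinear interpolation is needed.
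\end{abstract}

\section{Introduction}

Fix $n\geq 2$ and a $k$-dimensional subspace $\Gamma'$ of the hyperplane
\[ \Gamma=\{\xi\in\R^n \;|\; \xi_1+\cdots+\xi_n=0\},\]
and write $d(\xi)=\operatorname{dist}(\xi,\Gamma')$. We study the operator
\[ T_m(f_1,\dots,f_{n-1})(x)=\int_{\R^{n-1}}m(\xi)\prod_{j=1}^{n-1}\hat f_j(\xi_j)e^{2\pi i x\xi_j}\,d\xi_1\cdots d\xi_{n-1},\]
where $\xi_n=-(\xi_1+\cdots+\xi_{n-1})$ and the symbol satisfies on $\Gamma\setminus\Gamma'$ the Mikhlin condition
\begin{equation}\label{Mikhlin}
|\partial^\beta m(\xi)|\lesssim d(\xi)^{-|\beta|},\qquad |\beta|\leq 4n^2+10n.
\end{equation}
The basic example is the bilinear Hilbert transform, bounded by Lacey and Thiele \cite{LT1,LT2}. Muscalu, Tao and Thiele \cite{MTT} treated, by induction on $k$, the case where $k<n/2$ and $\Gamma'$ is a graph over any $k$ coordinates. Demeter, Pramanik and Thiele \cite{DPT} replaced the induction by a count of trees in the local $L^2$ range, and Benea and Muscalu \cite{BM} obtained the whole range together with sparse bounds. Recently Vandanjon \cite{V} allowed $\Gamma'$ to be a graph over only some choices of coordinates. Our purpose is to give a simpler proof of the two main theorems of \cite{V}.

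\begin{definition}
A set $B\subset\{1,\dots,n\}$ with $k$ elements is a \emph{nondegenerate direction} if $\gamma\mapsto(\gamma_j)_{j\in B}$ is a bijection from $\Gamma'$ to $\R^B$. We denote by $\mathcal B$ the set of these directions, and by $\mathcal P\subset\R^n$ the convex hull of their indicator vectors.
\end{definition}

Throughout, the exponents satisfy
\begin{equation}\label{Holder}
1<p_1,\dots,p_{n-1}\leq\infty,\qquad \frac1p=\frac1{p_1}+\cdots+\frac1{p_{n-1}}>0,\qquad \frac1{p_n}=1-\frac1p .
\end{equation}
Thus $p=p_n'$ may be smaller than $1$. Both theorems of \cite{V} are contained in the next statement.

\begin{theorem}\label{main}
Assume \eqref{Mikhlin} and \eqref{Holder}, and suppose that some $\alpha\in\mathcal P$ satisfies
\begin{equation}\label{alpha}
\alpha_j<\frac12\quad\text{and}\quad\frac1{p_j}<1-\alpha_j\qquad\text{for } j=1,\dots,n.
\end{equation}
Then, for all Schwartz functions $f_1,\dots,f_{n-1}$,
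\begin{equation}\label{bound}
\|T_m(f_1,\dots,f_{n-1})\|_p\lesssim\prod_{j=1}^{n-1}\|f_j\|_{p_j}.
\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Theorems 1.3 and 1.4]{V}}]\label{cor}
Under \eqref{Mikhlin} and \eqref{Holder}, the bound \eqref{bound} holds in each of the following cases.
\begin{enumerate}
\item[(a)] There is a set $G$ of indices with $\sharp G>2k$, all of whose $k$-element subsets are nondegenerate directions, such that
\[ \sum_{j\in E}\frac1{p_j}<\frac{\sharp G-2k+\sharp E}{2}\qquad\text{for every nonempty } E\subset G.\]
\item[(b)] There is $\alpha\in\mathcal P$ such that $0<\alpha_j<\frac12$ and $\frac1{p_j}<1-\alpha_j$ for every index $j$ that belongs to some nondegenerate direction.
\end{enumerate}
\end{corollary}

\begin{remark}
Case (a) with $G=\{1,\dots,n\}$ is the theorem of \cite{MTT}. Case (b) is the condition expressed in \cite{V} through the set $\Xi_{\Gamma'}$. The restriction $p<\infty$ is tacit in \cite{V}, and is needed already for the Hilbert transform. Since \eqref{alpha} remains true for $p_1=\cdots=p_n=n$, the operator extends to $(L^n)^{n-1}$. By approximation and Fatou's lemma, \eqref{bound} then holds for all $f_j\in L^n\cap L^{p_j}$, also when some $p_j=\infty$.
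\end{remark}

The arguments of \cite{MTT,DPT,BM,V} order a sparsified family of tiles, select strongly disjoint trees according to their $L^2$ size, and count these trees by a Bessel inequality. Outside the local $L^2$ range they also pass through restricted type estimates. We use none of these steps. The proof rests on three observations.
\begin{enumerate}
\item If a function has a large inner product with a Gaussian wave packet, subtracting a multiple of the packet lowers its $L^2$ norm. Repeating this yields a \emph{pointwise} majorant of the wave packet transform by a sum of smooth tents. No almost orthogonality is involved.
\item At a fixed frequency the transform solves the heat equation. One integration by parts therefore turns the pointwise majorant into a weighted square function estimate.
\item For a nondegenerate direction $B$, the product of the majorants over $j\in B$ is a positive superposition of tents with frequencies in $\Gamma'$. Averaging over these frequencies takes the place of sorting tiles into trees.
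\end{enumerate}
Apart from elementary Fourier analysis, we only quote the Hardy--Littlewood maximal theorem.

Several of the underlying ideas are known. The subtraction is the matching pursuit of Mallat and Zhang \cite{MZ}. The integration by parts is a weighted form of the Green's formula argument by which Fefferman and Stein \cite{FS} control a square function by a maximal function. That a supremum of coefficients can control a convex tree is familiar from Walsh models \cite{OT} and from phase space projections \cite{FST}. Our two lemmas on tents play the role of the embedding theorems of Do and Thiele \cite{DT} and of Di Plinio and Ou \cite{DO}. The geometric mean over directions comes from \cite{DPT,BM,V}, and the passage through a sparse bound follows \cite{L,CDO,BM}. What we contribute is the construction and use of the smooth majorant described in the three points above.

The paper is arranged as follows. Section 2 deduces Corollary \ref{cor} and records the geometry that we need. Section 3 reduces $T_m$ to a positive model form. Section 4 contains the two lemmas on tents. In Section 5 we combine them into a localized estimate and prove Theorem \ref{main}. Implicit constants may depend on $n$, $\Gamma'$, $\alpha$, the exponents and the constants in \eqref{Mikhlin}.

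\section{Degeneracies and admissible exponents}

We begin by checking that Theorem \ref{main} covers both results of \cite{V}.

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{Holder}, $1/p_j<1$ for all $j$, so \eqref{alpha} holds at every index with $\alpha_j=0$. This settles (b). In case (a) put $b_j=\min(\frac12,1-\frac1{p_j})>0$ and $E=\{j\in G \;|\; 1/p_j>1/2\}$. Whether or not $E$ is empty, the hypotheses give
\[ b:=\sum_{j\in G}b_j=\frac{\sharp G}{2}-\sum_{j\in E}\Big(\frac1{p_j}-\frac12\Big)>k.\]
Set $\alpha_j=kb_j/b$ for $j\in G$ and $\alpha_j=0$ otherwise. Then \eqref{alpha} holds. The vertices of the polytope $\{x\in[0,1]^G \;|\; \sum x_j=k\}$ are the indicator vectors of the $k$-element subsets of $G$, so $\alpha\in\mathcal P$.
\end{proof}

From now on $\alpha$ is as in Theorem \ref{main}. Since $k=\sum\alpha_j<n/2$, the subspace $\Gamma'$ is a null set in $\Gamma$. The hypothesis $\alpha\in\mathcal P$ will be used through the inequality between geometric and arithmetic means, in the form
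\begin{equation}\label{AMGM}
\prod_{j=1}^n s_j^{\alpha_j}\leq\sum_{B\in\mathcal B}\prod_{j\in B}s_j\qquad\text{for } s_1,\dots,s_n>0.
\end{equation}

Let $\mathcal N$ be the set of $\nu\in\Z^n$ such that the cube $\nu+[-1,1]^n$ contains a point $\zeta\in\Gamma$ with $6n\leq d(\zeta)\leq24n$. These are the centres of our Whitney cubes at unit scale.

\begin{lemma}\label{geometry}
Let $\nu\in\mathcal N$ and $\gamma\in\Gamma'$.
\begin{enumerate}
\item[(i)] There are at least two indices $j$ with $|\nu_j-\gamma_j|\geq2$.
\item[(ii)] For every $B\in\mathcal B$ we have $|\nu-\gamma|\lesssim1+\sum_{j\in B}|\nu_j-\gamma_j|$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then $n-1$ coordinates of $\zeta-\gamma$ have modulus less than $3$. As $\zeta-\gamma\in\Gamma$, the remaining one has modulus less than $3(n-1)$. Hence $d(\zeta)<6n$, a contradiction. For (ii), observe that $v\mapsto d(v)+\sum_{j\in B}|v_j|$ is a norm on $\R^n$ and that $d(\nu-\gamma)=d(\nu)\lesssim1$.
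\end{proof}

\section{The model form}

In this section we bound the form associated with $T_m$ by a sum of local terms. Put
\[ L=n+5,\qquad D=2nL,\qquad D_0=D+2n^2=4n^2+10n.\]
For an interval $I$ with centre $x_I$, let $\chi_I(y)=(1+|I|^{-2}(y-x_I)^2)^{-1}$.

\begin{definition}
For a tuple $f=(f_1,\dots,f_n)$ of integrable functions, an interval $I$ of length $t$ and $\nu\in\Z^n$, let
\[ \Theta^{D}_{I,\nu}(f)=\sup_\sigma\Big|\int_{\R^n}\sigma(t\xi-\nu)\prod_{j=1}^n\hat f_j(\xi_j)e^{2\pi ix_I\xi_j}\,d\xi\Big|,\]
where $\sigma$ runs over the functions supported in $[-1,1]^n$ with $\|\sigma\|_{C^D(\R^n)}\leq1$. We define $\Theta^{D_0}_{I,\nu}$ in the same way.
\end{definition}

The integral in this definition equals
\begin{equation}\label{kernel}
t^{-n}\int_{\R^n}\hat\sigma(z)e^{-2\pi i\nu\cdot z}\prod_{j=1}^nf_j(y_j)\,dy,\qquad z_j=\frac{y_j-x_I}{t}.
\end{equation}
In particular $\Theta$ is unchanged when $I$ and the $f_j$ are translated and dilated together.

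\begin{lemma}\label{model}
If $f_1,\dots,f_{n-1}$ are Schwartz functions and $f_n\in L^1\cap L^\infty$, then
\[ \Big|\int T_m(f_1,\dots,f_{n-1})f_n\Big|\lesssim\sum_{I\text{ dyadic}}|I|\sum_{\nu\in\mathcal N}\Theta^{D_0}_{I,\nu}(f).\]
\end{lemma}

\begin{proof}
The integral on the left is the absolutely convergent integral $\int_\Gamma m\prod_j\hat f_j(\xi_j)\,d\xi_1\cdots d\xi_{n-1}$. Choose nonnegative $\psi\in C_c^\infty((6n,24n))$ and $\kappa\in C_c^\infty((-1,1)^n)$ with $\sum_{t\in2^\Z}\psi(ts)=1$ for $s>0$ and $\sum_{\nu\in\Z^n}\kappa(\cdot-\nu)=1$. With $\Pi$ the orthogonal projection onto $\Gamma$, set
\[ m_{t,\nu}(\xi)=m(\Pi\xi)\,\psi(t\,d(\Pi\xi))\,\kappa(t\xi-\nu),\qquad\xi\in\R^n.\]
On $\Gamma\setminus\Gamma'$ we have $m=\sum_{t\in2^\Z}\sum_{\nu\in\mathcal N}m_{t,\nu}$. Let $\Phi(s)$ be the integral of $m_{t,\nu}\prod_j\hat f_j(\xi_j)$ over the hyperplane $\sum\xi_j=s$. This function is continuous and compactly supported, so
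\[ |\Phi(0)|\leq\|\check\Phi\|_1=\int_\R\Big|\int_{\R^n}m_{t,\nu}(\xi)\prod_{j=1}^n\hat f_j(\xi_j)e^{2\pi ix\xi_j}\,d\xi\Big|\,dx.\]
Split the outer integral into dyadic intervals $I$ of length $t$. For $x\in I$, \eqref{Mikhlin} shows that $m_{t,\nu}(\xi)e^{2\pi i(x-x_I)\sum\xi_j}=\sigma(t\xi-\nu)$, where $\sigma$ is supported in $[-1,1]^n$ and $\|\sigma\|_{C^{D_0}}\lesssim1$. Summing over $t$ and $\nu$ gives the claim.
\end{proof}

The next lemma allows us to localize the functions, and to choose the wave packets freely.

\begin{lemma}\label{flex}
Let $|I|=t$ and $f_j,h_j,v_j\in L^1$.
\begin{enumerate}
\item[(i)] If $I\subset I_0$ and $h_j=\chi_{I_0}^nf_j$, then $\Theta^{D_0}_{I,\nu}(f)\lesssim\Theta^D_{I,\nu}(h)$.
\item[(ii)] If $\hat v_j=\rho_j\hat h_j$ with $\rho_j$ smooth, and $z\mapsto1/\rho_j((\nu_j+z)/t)$ has norm at most $A_j$ in $C^D([-1,1])$, then
\[ \Theta^D_{I,\nu}(h)\lesssim\prod_{j=1}^n\frac{A_j}{t}\int|v_j|\chi_I^L.\]
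\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\chi_{I_0}(y_j)^{-n}$ is a polynomial of degree $2n$ in $z_j$ with bounded coefficients. In \eqref{kernel}, multiplying $\hat\sigma$ by these $n$ polynomials amounts to applying to $\sigma$ a differential operator of order $2n^2$ with bounded constant coefficients.

(ii) Divide $\sigma$ by $\prod_j\rho_j((\nu_j+z_j)/t)$, which replaces each $h_j$ by $v_j$. Then use \eqref{kernel} and the bound $|\hat\sigma(z)|\lesssim\|\sigma\|_{C^D}\prod_j(1+z_j^2)^{-L}$.
\end{proof}

\section{Tents, majorants, square functions}

This section concerns one function at a time. Its Gaussian wave packet transform is
\[ Uh(x,\eta,t)=\frac1t\int_\R h(y)\overline{\varphi_{(x,\eta,t)}(y)}\,dy,\qquad\varphi_{(x,\eta,t)}(y)=e^{-\pi(y-x)^2/t^2}e^{2\pi i\eta y}.\]
We write $\mathcal M$ for the Hardy--Littlewood maximal operator, and fix a number $N\geq1$ on which the constants may depend.

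\begin{definition}
A \emph{tent} is a point $T=(x_T,\eta_T,t_T)\in\R\times\R\times(0,\infty)$ with a weight $c_T>0$. Its profile is
\[ g_T(x,t)=\frac{t_T^2}{t_T^2+t^2+(x-x_T)^2}.\]
A \emph{family} $\T$ is a countable collection of tents, repetitions allowed, which contains $T_0=(0,0,1)$ with weight $1$ and satisfies $\|\T\|:=\sum_Tc_Tt_T<\infty$. We associate with it the functions
\[ \mu(x,t)=1+\sum_{T\in\T}c_Tg_T(x,t),\qquad S(x,\eta,t)=\sum_{T\in\T}\frac{c_Tg_T(x,t)}{(1+t|\eta-\eta_T|)^N}.\]
\end{definition}

Clearly $0<S\leq\mu$ and $\int(\mu(x,0)-1)\,dx=\pi\|\T\|$. Since $g_T\leq t_T/t$, both series converge locally uniformly for $t>0$, and so do their first derivatives in $x$ and $t$. For a positive function $G(x,t)$ write $\dot G=-\partial_t\log G$. Each of the functions $g_T$, $\mu$ and $S(\cdot,\eta,\cdot)$ satisfies
\begin{equation}\label{regular}
t\,(\partial_x\log G)^2\leq2\dot G\lesssim1/t.
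\end{equation}
Indeed, the first inequality reads $t(\partial_xG)^2\leq-2G\,\partial_tG$. It is immediate for $g_T$ and for constants, it is preserved on multiplying by a positive nonincreasing function of $t$, and it passes to sums by the Cauchy--Schwarz inequality. The second one is checked term by term. Finally, if $0<\tau\leq t=|I|$, then for $G=g_T$, and hence for $G=\mu$,
\begin{equation}\label{slow}
\tfrac12\chi_I(y)\leq\frac{G(y,\tau)}{G(x_I,t)}\leq2\,(t/\tau)^2\chi_I(y)^{-1}\qquad\text{for all } y\in\R.
\end{equation}

We now construct the majorant.

\begin{lemma}\label{majorant}
Let $1<r\leq2$, $q>r'$ and $\|h\|_r\leq1$. There is a family with $\|\T\|\lesssim1$ such that
\begin{equation}\label{maj}
|Uh(x,\eta,t)|\lesssim\mu(x,t)^2\,S(x,\eta,t)^{1/q}\qquad\text{for } x,\eta\in\R,\ 0<t\leq1.
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda=1,\frac12,\frac14,\dots$ let $h_\lambda=h\mathbf 1_{\{|h|^{r-1}\leq1/\lambda\}}$. Then
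\[ \|h_\lambda\|_2^2\leq\lambda^{2-r'},\qquad|h-h_\lambda|\leq\lambda|h|^r.\]
Starting from $R=h_\lambda$, we run through the stages $l=0,1,2,\dots$ in order. During stage $l$, as long as there is a point $T$ with $2^{-l-1}<t_T\leq2^{-l}$ and $|UR(T)|\geq\lambda$, we select it and replace $R$ by $R-\lambda\omega\varphi_T$, where $\omega=UR(T)/|UR(T)|$. Since $\|\varphi_T\|_2^2\leq t_T$,
\[ \|R-\lambda\omega\varphi_T\|_2^2\leq\|R\|_2^2-2\lambda t_T|UR(T)|+\lambda^2t_T\leq\|R\|_2^2-\lambda^2t_T.\]
Hence each stage ends after finitely many steps, and the collection $\T_\lambda$ of all selected points satisfies $\sum t_T\leq\lambda^{-r'}$.

Let $2^{-l-1}<t\leq2^{-l}$. At the end of stage $l$ we have $|UR(x,\eta,t)|<\lambda$, and all points selected so far have $t_T\geq t/2$. For such points,
\[ |U\varphi_T(x,\eta,t)|=\frac{t_T}{\sqrt{t^2+t_T^2}}\exp\Big(-\pi\frac{(x-x_T)^2+t^2t_T^2(\eta-\eta_T)^2}{t^2+t_T^2}\Big)\lesssim\frac{g_T(x,t)}{(1+t|\eta-\eta_T|)^N}.\]
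We put every $T\in\T_\lambda$ into $\T$ with weight $\lambda^q$. This contributes at most $\sum_\lambda\lambda^{q-r'}\lesssim1$ to $\|\T\|$, and gives
\begin{equation}\label{pursuit}
|Uh(x,\eta,t)|\lesssim\lambda+\lambda^{1-q}S(x,\eta,t)+\lambda\,U(|h|^r)(x,0,t)\qquad\text{for every }\lambda.
\end{equation}

To control the last term, for each $l\geq0$ and each component $J$ of the open set $\{\mathcal M(|h|^r)>4^l\}$ we add the tent $(x_J,0,|J|)$ with weight $2^l$. By the weak type $(1,1)$ inequality these contribute $O(\sum_l2^l4^{-l})$ to $\|\T\|$. If $U(|h|^r)(x,0,t)>C4^l$ with $C$ a suitable absolute constant, then $(x-t,x+t)$ lies in such a component, and so $\mu(x,t)\geq2^{l-1}$. Therefore $U(|h|^r)(x,0,t)\lesssim\mu(x,t)^2$.

Thus \eqref{pursuit} yields $|Uh|\lesssim\lambda\mu^2+\lambda^{1-q}S$. At points where $S\leq1$ we choose $\lambda\sim S^{1/q}$. At the other points we choose $\lambda=1$ and use $S\leq\mu$.
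\end{proof}

For a $k$-tuple $\vec T=(T_1,\dots,T_k)\in\T^k$ we write
\[ c_{\vec T}=c_{T_1}\cdots c_{T_k},\qquad g_{\vec T}=g_{T_0}\,g_{T_1}\cdots g_{T_k}.\]
When $k=0$ there is a single, empty, tuple. Our second lemma says that a pointwise majorant controls the square functions at all frequencies.

\begin{lemma}\label{square}
Let $q\geq2$ and $0\leq\beta<1/q$, and suppose that $h\in L^2$ and $\T$ satisfy \eqref{maj}. For any choice of frequencies $\eta_{\vec T}\in\R$,
\[ \sum_{\vec T\in\T^k}c_{\vec T}\int_0^1\!\!\int_\R|t\,\partial_xUh(x,\eta_{\vec T},t)|^2\,\frac{g_{\vec T}(x,t)}{S(x,\eta_{\vec T},t)^{2\beta}\,\mu(x,t)^{k+6}}\,dx\,\frac{dt}t\lesssim1,\]
with a constant independent of that choice.
\end{lemma}

\begin{proof}
Fix $\vec T$ and $0<\varepsilon<1$. Abbreviate $u=Uh(\cdot,\eta_{\vec T},\cdot)$, $S=S(\cdot,\eta_{\vec T},\cdot)$, $g=g_{\vec T}$ and $w=gS^{-2\beta}\mu^{-k-6}$. Double integrals are over the strip $\R\times[\varepsilon,1]$. On this strip $S\geq(1+|\eta_{\vec T}|)^{-N}g_{T_0}$, so $w$ is bounded, and by \eqref{regular} so are its first derivatives. Also $u$ and its derivatives are bounded in $L^2(dx)$. This justifies the integrations by parts below.

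The heat equation $2\pi u_t=tu_{xx}$ gives
\[ 2t|u_x|^2=t\,\partial_x^2|u|^2-2\pi\,\partial_t|u|^2.\]
Multiply by $w$, integrate by parts once in each term, and drop the negative boundary term at $t=1$. Using $2|u\,u_xw_x|\leq|u_x|^2w+|u|^2w_x^2/w$, we get
\[ \iint t|u_x|^2w\leq2\pi\int(|u|^2w)(x,\varepsilon)\,dx+\iint|u|^2\Big(2\pi w_t+\frac{t\,w_x^2}{w}\Big).\]
By \eqref{regular}, the last bracket is $O\big(w(\dot g+\dot S+\dot\mu)\big)$. By \eqref{maj},
\[ |u|^2w\lesssim H_{\vec T}:=g\,S^\delta\mu^{-k-2},\qquad\text{where }\delta=\tfrac2q-2\beta\in(0,1].\]
The three dotted quantities are nonnegative, and
\[ H_{\vec T}\,(\dot g+\delta\dot S+\dot\mu)=-\partial_tH_{\vec T}+(k+3)H_{\vec T}\,\dot\mu.\]
Since $\delta>0$, it follows that
\[ \iint t|u_x|^2w\lesssim\int H_{\vec T}(x,\varepsilon)\,dx+\iint H_{\vec T}\,\dot\mu.\]
We now sum in $\vec T$. From $S^\delta\leq\mu$ and $\sum c_{\vec T}g_{\vec T}\leq g_{T_0}\mu^k$ we obtain $\sum c_{\vec T}H_{\vec T}\leq(1+x^2)^{-1}\mu^{-1}$. Moreover $\int_\varepsilon^1\mu^{-1}\dot\mu\,dt=\int_\varepsilon^1\partial_t(1/\mu)\,dt\leq1$. The total is therefore $O(1)$, and we let $\varepsilon\to0$.
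\end{proof}

\section{$L^p$ bounds}

We are now in a position to prove Theorem \ref{main}. By \eqref{alpha} we can choose $r_j$, and then $q_j$, so that
\[ \max\Big(\frac12,\frac1{p_j}\Big)<\frac1{r_j}<1-\alpha_j,\qquad\alpha_j<\frac1{q_j}<\frac1{r_j'}\qquad\text{for }j=1,\dots,n.\]
We put $\theta=2\max_j\alpha_j<1$ and take $N$ so large that
\begin{equation}\label{N}
(1-\theta)N\geq n+2k+17.
\end{equation}
Local averages are denoted by $\|f\|_{r,I}=\big(|I|^{-1}\int|f\chi_I^n|^r\big)^{1/r}$.

\subsection{The localized estimate}

\begin{proposition}\label{local}
Let $f_1,\dots,f_n\in L^1\cap L^\infty$. Every dyadic interval $I_0$ has a measurable subset $\Omega$ with $|\Omega|\leq|I_0|/2$ such that
\[ \sum_{\substack{I\subset I_0\text{ dyadic}\\ I\not\subset\Omega}}|I|\sum_{\nu\in\mathcal N}\Theta^{D_0}_{I,\nu}(f)\lesssim|I_0|\prod_{j=1}^n\|f_j\|_{r_j,I_0}.\]
\end{proposition}

\begin{proof}
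By affine invariance and homogeneity we may assume that $I_0=[0,1)$ and that $h_j=\chi_{I_0}^nf_j$ has $\|h_j\|_{r_j}=1$. By Lemma \ref{flex}(i) it suffices to bound the sum with $\Theta^D_{I,\nu}(h)$ in place of $\Theta^{D_0}_{I,\nu}(f)$.

Apply Lemma \ref{majorant} to each $(h_j,r_j,q_j)$ and let $\T$ be the union of the $n$ families. Then $\|\T\|\lesssim1$, and \eqref{maj} holds for every $(h_j,q_j)$ with the same $\mu$ and $S$. Let $\Omega=\{x\in I_0\;|\;\mu(x,0)>C\}$. By Chebyshev's inequality, $|\Omega|\leq1/2$ for a large constant $C$.

For $B\in\mathcal B$ and $\vec T=(T_j)_{j\in B}\in\T^B$, let $\gamma=\gamma(B,\vec T)$ be the point of $\Gamma'$ with $\gamma_j=\eta_{T_j}$ for $j\in B$. Set
\[ w_j(y,\tau)=\frac{g_{\vec T}(y,\tau)}{S(y,\gamma_j,\tau)^{2\alpha_j}\,\mu(y,\tau)^{k+6}},\qquad E_{B,\vec T}(y,\tau)=\sum_{j=1}^n|\tau\,\partial_yUh_j(y,\gamma_j,\tau)|^2\,w_j(y,\tau).\]
Lemma \ref{square}, applied for each $B$ and each $j$, gives
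\begin{equation}\label{energy}
\sum_{B,\vec T}c_{\vec T}\int_0^1\!\!\int_\R E_{B,\vec T}(y,\tau)\,dy\,\frac{d\tau}\tau\lesssim1.
\end{equation}
We shall dominate the model form by this quantity. Fix $\nu\in\mathcal N$ and a dyadic interval $I\subset I_0$ with $I\not\subset\Omega$, and put
\[ t=|I|,\qquad s_j=S(x_I,\nu_j/t,t).\]
Some $x\in I$ has $\mu(x,t)\leq\mu(x,0)\leq C$. So by \eqref{slow} we have $0<s_j\leq\mu(x_I,t)\lesssim1$.

\medskip\noindent\textbf{One frequency $\gamma$.}
Fix $B$ and $\vec T$. By Lemma \ref{geometry}(i) there are indices $a\neq b$ with $|\nu_j-t\gamma_j|\geq2$ for $j=a,b$. Let $A\geq2$ be the power of two with $A/2<|\nu-t\gamma|\leq A$, and let $t/(2A)\leq\tau\leq t/A$. We apply Lemma \ref{flex}(ii) with
\[ v_j(y)=\begin{cases}e^{2\pi i\nu_jy/t}\,Uh_j(y,\nu_j/t,t),&j\neq a,b,\\ e^{2\pi i\gamma_jy}\,\tau\,\partial_yUh_j(y,\gamma_j,\tau),&j=a,b.\end{cases}\]
In the first case $\rho_j((\nu_j+z)/t)=e^{-\pi z^2}$, so $A_j\lesssim1$. In the second case
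\[ \rho_j((\nu_j+z)/t)=2\pi i\,\frac\tau t\,Z\,e^{-\pi(\tau Z/t)^2},\qquad Z=\nu_j-t\gamma_j+z.\]
Here $1\leq|Z|\leq2A$ for $|z|\leq1$, so $A_j\lesssim A$.

For $j\neq a,b$, \eqref{maj} and \eqref{slow} give $|v_j|\lesssim\chi_I^{-3}s_j^{1/q_j}\lesssim\chi_I^{-3}s_j^{\alpha_j}$. Hence
\[ \frac1t\int|v_j|\chi_I^L\lesssim s_j^{\alpha_j}.\]

For $j=a,b$ and any tent $T$ we have $1+|\nu_j-t\eta_T|\leq2A(1+\tau|\gamma_j-\eta_T|)$. Together with \eqref{slow}, this shows that
\[ S(y,\gamma_j,\tau)\lesssim\frac{A^{N+2}s_j}{\chi_I(y)},\qquad\mu(y,\tau)\lesssim\frac{A^2}{\chi_I(y)},\qquad g_{\vec T}(y,\tau)\gtrsim\chi_I(y)^{k+1}g_{\vec T}(x_I,t).\]
As $2\alpha_j\leq\theta<1$, we deduce
\[ \frac1{w_j(y,\tau)}\lesssim\frac{A^{\theta N+2k+14}\,s_j^{2\alpha_j}}{g_{\vec T}(x_I,t)\,\chi_I(y)^{2k+8}}.\]
Since $2L-1\geq2k+9$, the Cauchy--Schwarz inequality yields
\[ \Big(\frac1t\int|v_j|\chi_I^L\Big)^2\leq\frac1t\int|v_j|^2w_j\chi_I\cdot\frac1t\int\frac{\chi_I^{2L-1}}{w_j}\lesssim\frac{A^{\theta N+2k+14}\,s_j^{2\alpha_j}}{t\,g_{\vec T}(x_I,t)}\int E_{B,\vec T}(y,\tau)\chi_I(y)\,dy.\]
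Inserting these bounds in Lemma \ref{flex}(ii) and averaging in $\tau$, we arrive at
\begin{equation}\label{one}
|I|\,\Theta^D_{I,\nu}(h)\,g_{\vec T}(x_I,t)\lesssim A^{\theta N+2k+16}\prod_{j=1}^ns_j^{\alpha_j}\int_{t/(2A)}^{t/A}\int_\R E_{B,\vec T}\,\chi_I\,dy\,\frac{d\tau}\tau .
\end{equation}

\medskip\noindent\textbf{Averaging over the frequencies.}
Expand each $s_j$ on the right of \eqref{AMGM} as a sum over tents. By Lemma \ref{geometry}(ii) and the bound $g_{T_0}(x_I,t)\geq1/3$,
\[ \prod_{j=1}^ns_j^{\alpha_j}\leq\sum_{B,\vec T}c_{\vec T}\prod_{j\in B}\frac{g_{T_j}(x_I,t)}{(1+|\nu_j-t\gamma_j|)^N}\lesssim\sum_{B,\vec T}c_{\vec T}\,g_{\vec T}(x_I,t)\,A^{-N},\]
where $\gamma$ and $A$ vary with $(B,\vec T)$. Multiply this by $|I|\Theta^D_{I,\nu}(h)$, apply \eqref{one} to each term, and cancel the factor $\prod s_j^{\alpha_j}$ from both sides. In view of \eqref{N},
\[ |I|\,\Theta^D_{I,\nu}(h)\lesssim\sum_{B,\vec T}c_{\vec T}\,A^{-n-1}\int_{t/(2A)}^{t/A}\int_\R E_{B,\vec T}\,\chi_I\,dy\,\frac{d\tau}\tau.\]

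It remains to sum over $I$ and $\nu$, which we do with $B$ and $\vec T$ fixed. For each $t$, a given value of $A$ arises from $O(A^n)$ points $\nu$, and $\sum_{|I|=t}\chi_I\lesssim1$. For each $A$, the ranges of $\tau$ belonging to different $t$ do not overlap. The whole sum is thus bounded by $\sum_AA^{-1}\lesssim1$ times the left side of \eqref{energy}.
\end{proof}

\subsection{Sparse domination and end of the proof}

Iterating the localized estimate gives a global one.

\begin{proposition}\label{sparse}
If $f_1,\dots,f_{n-1}$ are Schwartz functions and $f_n\in L^1\cap L^\infty$, then
\[ \Big|\int T_m(f_1,\dots,f_{n-1})f_n\Big|\lesssim\int_\R\sup_{I\ni x}\prod_{j=1}^n\|f_j\|_{r_j,I}\,dx,\]
where the supremum is over dyadic intervals.
\end{proposition}

\begin{proof}
For a dyadic interval $J$, let $\Omega_J$ be the set given by Proposition \ref{local}, and call the maximal dyadic intervals contained in $\Omega_J$ the children of $J$. Let $\mathcal S$ consist of a dyadic interval $I_0$ and all its descendants. Each dyadic $I\subset I_0$ lies in a smallest $J\in\mathcal S$, and then $I\not\subset\Omega_J$. The sets $J\setminus\Omega_J$, $J\in\mathcal S$, are disjoint and have measure at least $|J|/2$. Therefore
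\[ \sum_{I\subset I_0}|I|\sum_{\nu\in\mathcal N}\Theta^{D_0}_{I,\nu}(f)\lesssim\sum_{J\in\mathcal S}|J|\prod_{j=1}^n\|f_j\|_{r_j,J}\leq2\int_{I_0}\sup_{I\ni x}\prod_{j=1}^n\|f_j\|_{r_j,I}\,dx.\]
Take $I_0=[0,2^l)$ and $I_0=[-2^l,0)$, let $l\to\infty$, and apply Lemma \ref{model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\mathcal M_rf=(\mathcal M|f|^r)^{1/r}$. From $\chi_I(z)\leq2\chi_I(y)^{-1}(1+|I|^{-2}(z-y)^2)^{-1}$ we get
\begin{equation}\label{HL}
\|f\|_{r,I}\lesssim\chi_I(y)^{-1}\mathcal M_rf(y)\qquad\text{for all } y\in\R.
\end{equation}
We may assume that none of $f_1,\dots,f_{n-1}$ is zero. Put $\Psi=T_m(f_1,\dots,f_{n-1})$ and $F=\prod_{j<n}\mathcal M_{r_j}f_j>0$. Since $r_j<p_j$, H\"older's inequality and the maximal theorem give $\|F\|_p\lesssim\prod_{j<n}\|f_j\|_{p_j}$. It suffices to show that $\|\Psi\|_p\lesssim\|F\|_p$.

If $p>1$, then $r_n<p_n<\infty$. Proposition \ref{sparse} and \eqref{HL} give
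\[ \Big|\int\Psi f_n\Big|\lesssim\int F\,\mathcal M_{r_n}f_n\lesssim\|F\|_p\|f_n\|_{p_n},\]
and we conclude by duality.

If $p\leq1$, take $R>0$ and choose $f_n$ with $|f_n|=F^{p-1}\mathbf 1_{[-R,R]}$ and $\Psi f_n\geq0$. This function is bounded, because $F$ is bounded below on $[-R,R]$. Let $b_I=\prod_{j<n}\|f_j\|_{r_j,I}$. By \eqref{HL}, $F\gtrsim b_I\chi_I^{n-1}$ everywhere. Hence $|f_n|\chi_I^n\lesssim b_I^{p-1}\chi_I$, and so $\|f_n\|_{r_n,I}\lesssim b_I^{p-1}$. For $x\in I$ it follows that
\[ \prod_{j=1}^n\|f_j\|_{r_j,I}\lesssim b_I^p\lesssim F(x)^p.\]
Applying Proposition \ref{sparse} and letting $R\to\infty$, we obtain $\int|\Psi|F^{p-1}\lesssim\int F^p$. The pointwise inequality $|\Psi|^p\leq F^p+|\Psi|F^{p-1}$ completes the proof.
\end{proof}

\end{document}
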